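\documentclass[10pt,a4paper]{article}
\usepackage{fullpage}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath,latexsym}
\newtheorem{theoreme}{Theorem}
\newtheorem{lemme}[theoreme]{Lemma}
\newtheorem{corollaire}[theoreme]{Corollary}
\newtheorem{proposition}[theoreme]{Proposition}
\newtheorem{defi}[theoreme]{Definition}
\newenvironment{preuve}{\noindent\emph{Proof} : }{\hfill$\Box$\vspace{0.4cm}}
\newenvironment{remarque}{\noindent\textbf{\emph{Remark}} : }{\vspace{0.4cm}}
\newcommand{\F}[1]{\mathbb{F}_{#1}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\eps}{\varepsilon}
\title{Uniform asymptotics for the covering radius\\ of first order generalized Reed-Muller codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\section{Introduction}

How far can a function on a finite vector space be from all affine functions? In this paper, we answer this question asymptotically, with an error which is uniform in the size of the field.

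\medskip
Let $p$ be a prime and $q=p^t$. The code $R_q(1,m)$ consists of the affine functions from $\F{q}^m$ to $\F{q}$. Its covering radius for the Hamming distance $d$ is
$$\rho(1,m)=\max_{f:\F{q}^m\to\F{q}}\ \min_{l\in R_q(1,m)}d(f,l).$$
As in \cite{SCH2}, we define $\mu_q(m)$ by
$$\rho(1,m)=(q-1)q^{m-1}-\mu_q(m)\,q^{\frac m2-1}.$$
Extending the binary case \cite{HKM}, Leducq \cite{LED} proved that $\mu_q(m)=1$ for $m$ even and that, for all $m\geq1$,
\begin{equation}\label{known}1\leq\mu_q(m+2)\leq\mu_q(m)\leq\sqrt q.\end{equation}
For $m$ odd, $\sqrt q$ is the best value given by quadratic functions. The problem is to locate $\mu_q(m)$ between $1$ and $\sqrt q$.

\medskip
A few exact values are known, such as $\mu_3(3)=\mu_3(5)=2/\sqrt3$ (see \cite{LED}) and $\mu_2(9)=7\sqrt2/8$ (see \cite{HSS,LI,WLW}). Patterson and Wiedemann \cite{PW} conjectured that $\mu_2(m)$ tends to $1$, and Schmidt \cite{SCH1} proved it. He then showed in \cite{SCH2} that $\mu_q(m)\to1$ for fixed $q$ if $p$ belongs to a set of primes of density one, and for every fixed $q$ under the generalized Riemann hypothesis. His method requires $m$ to be much larger than $q$: the bound of \cite{SCH2} is below $2$ only when $m>q^5$.

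\medskip
We show that only the characteristic matters, and only through its logarithm:

\begin{theoreme}\label{main}For every $\eps>0$, there is a constant $C(\eps)$ such that, for every prime $p$, every power $q$ of $p$ and every $m\geq C(\eps)\log p$,
$$(q-1)q^{m-1}-(1+\eps)q^{\frac m2-1}\leq\rho(1,m)\leq(q-1)q^{m-1}-q^{\frac m2-1}.$$\end{theoreme}

So $\mu_q(m)\to1$ as soon as $m/\log p\to\infty$, however fast $q$ grows. The case of a fixed $q$ is the generalized Patterson-Wiedemann conjecture, with no hypothesis. In a given characteristic, five variables are enough to get the right order of magnitude:

\begin{theoreme}\label{five}For all $q=p^t$ and all $m\geq5$,
$$\mu_q(m)\leq\sqrt p+\frac1{\sqrt q}.$$\end{theoreme}

In part \ref{amp}, we express distances through character sums, and in part \ref{cinq} we prove theorem \ref{five}. In parts \ref{fam} to \ref{subst}, we build functions whose spectra lie in prescribed sets. Finally, we assemble them to prove theorem \ref{main}.

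We use several earlier ideas: partial spreads \cite{DIL}, the Maiorana-McFarland construction \cite{MCF}, concatenation of functions with disjoint spectra (see for instance \cite{CMM}), and the encoding of polynomials by linear systems \cite{VAL}. As in \cite{SCH1,SCH2}, a small leftover set is filled in by a probabilistic argument. We also send the terms of a Fourier expansion to disjoint sets of frequencies. To our recollection, a scheme of this kind underlies recent work on flat Littlewood polynomials \cite{OAI}; no result of that work is used here.

\section{Partial functions and amplitudes}\label{amp}

Let $F=\F{Q}$ with $Q=p^k$. We denote by $\psi$ the canonical additive character of $F$, and by $\psi_R$ that of $\F{R}$. Every additive character of $F$ is $c\mapsto\psi(c\varphi)$ for a unique $\varphi\in F$, and $\psi(x^p)=\psi(x)$.

A partial function on $F^n$ is a map $f:D\to F$ with $D\subset F^n$. For $a\in F^n$ and $c\in F^*$, we put
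$$\widehat f(a,c)=Q^{-\frac n2}\sum_{x\in D}\psi\big(c(f(x)-a\cdot x)\big).$$

\begin{defi}We say that $f$ has amplitude $A:F^n\to\mathbb R$ with error $\eta$ if there is $\varphi:F^n\to F$ such that
$$\big|\widehat f(a,c)-A(a)\psi(c\varphi(a))\big|\leq\eta\qquad\textrm{for all $a\in F^n$, $c\in F^*$.}$$
If no error is mentioned, $\eta=0$.\end{defi}

What matters is that $A$ and $\varphi$ do not depend on $c$. Related conditions appear in the theory of vectorial dual-bent functions (see \cite{WFW}).

For a sum of functions in separate variables, the transforms multiply. By completing the square, a non degenerate quadratic form in two variables has constant amplitude $1$ if it is isotropic and $-1$ otherwise. We fix an anisotropic form $\nu$ on $F^2$.

\begin{lemme}\label{count}Let $Q=q^s$ and $m=ns$, and identify $F^n$ with $\F{q}^m$. Assume that $f:D\to F$ has amplitude $A$ with error $\eta$, where $-A_0\leq A\leq0$. Then, for all $l\in R_q(1,m)$,
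$$\mathrm{Card}\{x\in D,\ \Tr_{F/\F{q}}f(x)=l(x)\}\leq\frac{|D|}q+(A_0+q\eta)\,q^{\frac m2-1}.$$\end{lemme}

\begin{preuve}We write $l(x)=\Tr_{F/\F{q}}(a\cdot x+b)$. By orthogonality, the left hand side is
$$\frac{|D|}q+q^{\frac m2-1}\sum_{c\in\F{q}^*}\widehat f(a,c)\psi(-cb).$$
The sum $\sum_{c\in\F{q}^*}\psi(c(\varphi(a)-b))$ is $q-1$ or $-1$, so its product with $A(a)$ is at most $A_0$.\end{preuve}

\section{Proof of theorem \ref{five}}\label{cinq}

We fix a set of representatives of $F^*$ modulo $(p-1)$th powers. For $z\in F^*$, we choose $\lambda(z)\in F^*$ such that $z/\lambda(z)^{p-1}$ is one of these representatives. It is unique up to a factor in $\F{p}^*$. For $v\neq0$, we put $\lambda_v=\lambda(v^p)$.

The next lemma lets the variable $z$ detect $c$, up to $\F{p}^*$. This will allow us to use constructions which are only linear over $\F{p}$.

\begin{lemme}\label{frob}Let $c\in F^*$ and let $\Phi_\lambda:F^n\to\mathbb C$, $\lambda\in F^*$, be functions such that $\Phi_{\xi\lambda}=\Phi_\lambda$ for $\xi\in\F{p}^*$. The sum
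$$\sum_{x\in F^n,\,y\in F,\,z\in F^*}\Phi_{\lambda(z)}(x)\,\psi\big(c(zy^p-a\cdot x-vy-wz)\big)$$
is zero if $v=0$. Otherwise, it is equal to
$$Q\,\psi(-cvw^{1/p})\sum_{x\in F^n}\Phi_{c\lambda_v}\Big(\frac x{c\lambda_v}\Big)\psi\Big(-\frac{a\cdot x}{\lambda_v}\Big).$$\end{lemme}

\begin{preuve}Since $\psi(cvy)=\psi(c^pv^py^p)$, the sum over $y$ is $Q$ if $z=c^{p-1}v^p$ and $0$ otherwise. For $v\neq0$ and this $z$, we have $\lambda(z)\in\F{p}^*c\lambda_v$ and $\psi(-cwz)=\psi(-cvw^{1/p})$. It remains to replace $x$ by $x/(c\lambda_v)$.\end{preuve}

Now we take $F=\F{q}$. We write $3t=2r+\delta$ with $\delta\in\{0,1\}$, and put $R=p^r\geq q$. We choose two $\F{p}$-linear maps: an injection $\iota:F\to\F{R}$ and a surjection $\pi:F^3\to\F{R^2}$. Let $N$ be the norm from $\F{R^2}$ to $\F{R}$. For $\lambda\in F^*$ and $x\in F^3$, we define $h_\lambda(x)\in F$ by
$$\psi(c\,h_\lambda(x))=\psi_R\left(\frac{\iota(c/\lambda)}{\iota(\lambda)}N(\pi(\lambda x))\right)\qquad\textrm{for all $c\in F$.}$$
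This is possible because the right hand side is an additive character in $c$. Since $N$ is quadratic, $h_{\xi\lambda}=h_\lambda$ for $\xi\in\F{p}^*$. On $F^5$, we consider
$$f(x,y,z)=\begin{cases}h_{\lambda(z)}(x)+zy^p&\textrm{if $z\neq0$,}\\ x_1x_2+\nu(x_3,y)&\textrm{if $z=0$.}\end{cases}$$
The restriction of $f$ to $z=0$, as a partial function on $F^5$, has amplitude $-q^{-1/2}$.

Let $f_1$ be the restriction to $z\neq0$. By lemma \ref{frob}, $\widehat{f_1}((a,v,w),c)$ is zero for $v=0$, and for $v\neq0$ it is
$$q^{-\frac32}\psi(-cvw^{1/p})\sum_{x\in F^3}\psi_R\big(\beta N(\pi(x))\big)\,\psi\Big(-\frac{a\cdot x}{\lambda_v}\Big),\qquad\beta=\frac{\iota(1/\lambda_v)}{\iota(c\lambda_v)}.$$
The character $x\mapsto\psi(-a\cdot x/\lambda_v)$ does not depend on $c$. If it is not trivial on $\ker\pi$, the sum is zero. Otherwise, it can be written $\psi_R(-\alpha^RX-\alpha X^R)$ with $X=\pi(x)$ and $\alpha\in\F{R^2}$. Then the sum is
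$$p^\delta\sum_{X\in\F{R^2}}\psi_R\Big(\beta N\Big(X-\frac\alpha\beta\Big)-\frac{N(\alpha)}\beta\Big)=-p^\delta R\ \psi_R\Big(-\frac{N(\alpha)\,\iota(c\lambda_v)}{\iota(1/\lambda_v)}\Big).$$
The last factor is an additive character in $c$, and $p^\delta R=p^{\delta/2}q^{3/2}$. Hence $f_1$ has an amplitude with values in $\{0,-p^{\delta/2}\}$.

We apply lemma \ref{count} to both restrictions. We get that $f$ agrees with any affine function in at most $q^4+(p^{\delta/2}+q^{-1/2})q^{3/2}$ points. This gives theorem \ref{five} for $m=5$, and \eqref{known} gives it for larger odd $m$. For even $m$, $\mu_q(m)=1$.

\medskip
\begin{remarque}For $q=8$, \eqref{known} gives $28608\leq\rho(1,5)\leq28649$. Theorem \ref{five} raises the lower bound to $28632$.\end{remarque}

\section{Families with prescribed spectra}\label{fam}

From now on, we fix $0<\eps\leq\frac14$. The word \emph{bounded} and the notation $O(\cdot)$ refer to constants which depend only on $\eps$, and not on $p$ or $Q$. We assume that $Q$ is larger than a suitable such constant.

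\begin{defi}Let $\mathcal S$ be a set of positive integers and $\beta\geq1$. An $(\mathcal S,\beta)$-family on $F^n$ consists of a map $\ell:F^n\to F^2$ and, for each $\Lambda\subset F^2$ with $|\Lambda|\in\mathcal S$, a partial function $g_\Lambda$ on $F^n$ such that:
\begin{enumerate}
\item $g_\Lambda$ is defined outside a proportion $O(1/Q)$ of the points.
\item $g_\Lambda$ has an amplitude $A_\Lambda$ with error $O(Q^{-3})$, and $0\leq A_\Lambda\leq\beta Q/\sqrt{|\Lambda|}$.
\item $A_\Lambda(a)=0$ whenever $\ell(a)\notin\Lambda$.
\end{enumerate}\end{defi}

The linear forms on $F^2$, with $\ell$ the identity, give a $(\{1\},1)$-family. Here is a family in odd dimension:

\begin{lemme}\label{odd}If $0\leq3o\leq k$ and $o\equiv k\pmod2$, there is a $(\{Q^2/p^o\},1)$-family on $F^9$.\end{lemme}

\begin{preuve}Let $R=p^{(3k+o)/2}$ and $R'=Q^2/p^o$. Then $Q\leq R\leq R'$ and $R^2R'=Q^5$. We identify $F^5$ with $\F{R}\times\F{R}\times\F{R'}$ as a vector space over $\F{p}$. We choose $\F{p}$-linear maps $\pi:\F{R}\to F$ and $\iota:\F{R}\to\F{R'}$, with $\pi$ surjective and $\iota$ injective.

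Given $\Lambda$, let $\theta:\F{R'}\to\Lambda$ be a bijection. For $x=(x_1,x_2,x_3)$ with $x_1\neq0$, we put $h(x)=\pi(x_2/x_1)$ and $\tau(x)=\theta(x_3/\iota(x_1))$. Both maps are invariant under $\F{p}^*$. For $(x,y,z,e)\in F^5\times F\times F^*\times F^2$, let
$$g_\Lambda(x,y,z,e)=h(\lambda(z)x)+zy^p+e\cdot\tau(\lambda(z)x).$$
This is defined outside a proportion at most $2/Q$ of $F^9$.

Let $\ell$ be the projection on the last two coordinates, and consider a frequency $(a,v,w,b)$. The sum over $e$ gives a factor $Q^2$ and imposes $\tau(\lambda(z)x)=b$. So the transform vanishes unless $b\in\Lambda$. By lemma \ref{frob}, it also vanishes unless $v\neq0$. In the remaining case, the same lemma leaves a sum over the points such that $x_3=\theta^{-1}(b)\iota(x_1)$, and the transform is
$$Q^{-\frac32}\psi(-cvw^{1/p})\sum_{x_1\neq0,\,x_2}\psi(c\pi(x_2/x_1))\,\psi_R(\alpha_1x_1+\alpha_2x_2),$$
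where $\alpha_1,\alpha_2\in\F{R}$ do not depend on $c$. We put $x_2=ux_1$ and use $\sum_u\psi(c\pi(u))=0$. The sum is $0$ if $\alpha_2=0$, and $R\,\psi(c\pi(-\alpha_1/\alpha_2))$ otherwise. Finally, $RQ^{-3/2}=Q/\sqrt{|\Lambda|}$.\end{preuve}

To fill all of $F^2$ we need $p^o$ disjoint sets $\Lambda$. However, a concatenation needs a number of functions which is a power of $Q$. We correct this with families in even dimension whose sizes are not powers of $p$.

\section{Weighted partitions}

Let $(X_u)$ be a partition of $\F{2}^j$ into non empty sets. We expand
$$\mathrm{1}_{X_u}(\sigma)=\sum_{\omega\in\F{2}^j}\gamma_u(\omega)(-1)^{\omega\cdot\sigma}.$$
By Parseval's identity, $\sum_{u,\omega}\gamma_u(\omega)^2=1$.

\begin{defi}A weighted partition is a partition $(X_u)$ with a positive integer $s(u,\omega)$ for each pair such that $\gamma_u(\omega)\neq0$. Its total is $T=\sum s(u,\omega)$. It has ratio $\beta$ if $\gamma_u(\omega)^2\leq\beta^2s(u,\omega)/T$ for all these pairs.\end{defi}

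\begin{lemme}\label{part}There is a finite list of weighted partitions, depending only on $\eps$, with ratio $\sqrt{1+\eps}$ and whose weights are powers of $4$, such that the following holds. For every real $x>0$, there are a total $T$ in the list and $L\in\mathbb Z$ with
$$1+\eps\leq\frac x{4^LT}\leq1+4\eps.$$\end{lemme}

\begin{preuve}Let $S$ be an odd power of $2$. We divide the $S+1$ lines through the origin of $\F{S}^2$ into three equal groups. Giving the origin to the first group, we get a partition of $\F{S}^2$ into three sets. A non trivial character is trivial on exactly one line. So the numbers $S^2\gamma_u(\omega)$ are within $1$ of
$$\frac{S^2-1}3,\qquad\frac{2S-1}3\qquad\textrm{or}\qquad-\frac{S+1}3.$$
We take the product of $l$ copies of this partition. For $l$ fixed and $S\to\infty$, we have, uniformly,
$$\gamma_u(\omega)^2=(1+o(1))\,9^{-l}4^{i(u,\omega)}\qquad\textrm{with $i(u,\omega)\in\mathbb Z$.}$$
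Let $i_0$ be the smallest exponent and $s(u,\omega)=4^{i(u,\omega)-i_0}$. By Parseval's identity, $T=(1+o(1))9^l4^{-i_0}$, and so $\gamma_u(\omega)^2=(1+o(1))s(u,\omega)/T$.

Since $\log_49$ is irrational, there is a finite set of positive integers $l$ such that every $x>0$ satisfies $x/9^l\in4^{\mathbb Z}[1+2\eps,1+3\eps]$ for one of them. For each of these $l$, we take $S$ large enough.\end{preuve}

\section{From partitions to families}\label{subst}

Let $\chi$ be the quadratic character of $F$ if $p$ is odd, and the trivial character if $p=2$. In both cases, $\chi(0)=0$.

We first produce $j$ bits $\sigma(x)$ such that a character $\omega$ of these bits can be recognized by polynomials of bounded degree in the frequency.

\begin{lemme}\label{bits}Let $j$ and $M$ be bounded positive integers. There are bounded integers $h$, $h'$ with $h+h'$ even, a set $D\subset F^h$ missing a proportion $O(1/Q)$ of the points, maps $\sigma:D\to\F{2}^j$ and $f_e:D\to F$ for $e\in F^{h'}$, and nonzero polynomials $P$, $P_{e,\omega}$ of bounded degree in $h$ variables, with the following property. For $a\in F^h$ and $\omega\in\F{2}^j$, there is $e(a,\omega)\in F^{h'}$ such that:
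\begin{enumerate}
\item For $e=e(a,\omega)$, we have $P_{e,\omega}(a)=P(a)$, and $P_{e,\omega'}(a)=0$ for $\omega'\neq\omega$.
\item For $c\in F^*$, the sums
$$S_e(a,\omega,c)=Q^{-\frac{h+h'}2}\sum_{x\in D}(-1)^{\omega\cdot\sigma(x)}\psi\big(c(f_e(x)-a\cdot x)\big)$$
satisfy
\begin{equation}\label{split}S_e(a,\omega,c)=\mathrm{1}_{e=e(a,\omega)}\,\chi(P(a))\,\psi(c\varphi(a))+r_e,\qquad\Big(\sum_e|r_e|^2\Big)^{\frac12}=O(Q^{-M}),\end{equation}
for some $\varphi:F^h\to F$.
\end{enumerate}\end{lemme}

\begin{preuve}It is enough to treat $j=1$. Indeed, for larger $j$ we use $j$ sets of variables, add the functions and multiply the polynomials. The vector $(S_e)_e$ is then a tensor product of $j$ vectors, whose main terms have norm at most $1$.

\medskip
First, let $p=2$. We take $h=3$, $h'=1$ and, for $z\neq0$,
$$f_e(x,y,z)=zy^2+ex,\qquad\sigma(x,y,z)=\Tr_{F/\F{2}}(zx).$$
At the frequency $(a,v,w)$, the sum over $y$ imposes $z=cv^2$. Then the sum over $x$ imposes $e=a+\omega v^2$. So
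$$S_e=\mathrm{1}_{e=a+\omega v^2}\,\chi(v^2)\,\psi(cvw^{1/2}),$$
and we take $P=v^2$, $P_{e,0}=a+e+v^2$ and $P_{e,1}=a+e$.

\medskip
Then, let $p$ be odd. Let $E$ be the extension of $F$ of degree $2M$, with trace $\Tr$ and norm $N$ over $F$. Its quadratic character $\chi_E=\chi\circ N$ is trivial on $F^*$. In particular, its quadratic Gauss sum $\mathfrak g$ satisfies $\mathfrak g^2=|E|$. We take $h=6M$ and $h'=2M$. Using dual bases, we identify $F^h$ with $E^3$, the frequency $(a,b,v)$ being the form $\Tr(ax+by+vz)$. For $e\in E$ and $xy\neq0$, let
$$f_e(x,y,z)=\Tr\Big(\frac{z^2}y+e(x-y)\Big),\qquad(-1)^{\sigma(x,y,z)}=\chi_E(xy).$$
The sum over $z$ is $\mathfrak g\,\chi_E(y)\psi(-c\Tr(v^2y/4))$. We put $a_0=b+v^2/4+e$ and $a_1=a-e$, and we get
$$S_e=\frac{\mathfrak g}{|E|^2}\sum_{x,y\neq0}\chi_E(y)\chi_E(xy)^\omega\,\psi\big(-c\Tr(a_1x+a_0y)\big)=\chi_E(a_\omega)\Big(\mathrm{1}_{a_{1-\omega}=0}-\frac1{|E|}\Big).$$
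Exactly one $e$ gives $a_{1-\omega}=0$. For this $e$, $a_\omega=a+b+v^2/4$. So we take $P=N(a+b+v^2/4)$ and $P_{e,\omega}=N(a_\omega)$, which have degree at most $4M$ over $F$. Finally, $\sum_e|r_e|^2\leq1/|E|=Q^{-2M}$.\end{preuve}

Now we can send each term $\gamma_u(\omega)$ to its own set of frequencies, of size proportional to its weight.

\begin{proposition}\label{key}Let $n$ and $j$ be bounded, with $n$ even, and assume that there is an $(\mathcal S,1)$-family on $F^n$. Let $\mathcal T$ be the set of totals of the weighted partitions of $\F{2}^j$ with weights in $\mathcal S$ and ratio $\beta$. Then there is a $(\mathcal T,\beta)$-family on $F^{n'}$, with $n'$ even and bounded.\end{proposition}

\begin{preuve}Let $d=n+4$. We apply lemma \ref{bits} with $M=d/2+4$. Let $\Delta$ be a bound for the degrees of its polynomials, and let $I$ be the set of exponents $\alpha\in\mathbb N^h$ of total degree at most $\Delta$. For $\alpha\neq0$, we choose an index $i(\alpha)$ at which $\alpha$ is positive, and we denote by $\alpha^-$ the exponent obtained by lowering this entry by one.

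We introduce variables $Y_\alpha\in F^d$ for $\alpha\in I$ and $Z_\alpha\in F^d$ for $\alpha\in I\setminus\{0\}$. We define $G_0(Y,Z)\in F$ and $G(Y,Z)\in F^h$ by the identity, in $a\in F^h$,
\begin{equation}\label{G}G_0+a\cdot G=\sum_{\alpha\neq0}Z_\alpha\cdot\big(Y_\alpha-a_{i(\alpha)}Y_{\alpha^-}\big).\end{equation}
For a polynomial $U=\sum_{\alpha\in I}U_\alpha X^\alpha$, we put $U[Y]=\sum U_\alpha Y_\alpha\in F^d$. Let $y$ and $y'$ be the last two coordinate forms of $F^d$, and
$$K(Y)=\begin{cases}y(Y_0)\,y(P[Y])-y'(Y_0)^2&\textrm{if $p$ is odd,}\\ y(Y_0)\,y'(Y_0)&\textrm{if $p=2$.}\end{cases}$$

\emph{The function.} Let $|\Lambda|=T\in\mathcal T$, and take a corresponding weighted partition. We divide $\Lambda$ into sets $\Lambda_{u,\omega}$ of size $s(u,\omega)$. Let $g_{u,\omega}$ be the sum of $g_{\Lambda_{u,\omega}}$ and of a quadratic form in two more variables whose amplitude is the sign of $\gamma_u(\omega)$. If $\gamma_u(\omega)=0$, let $g_{u,\omega}=0$. We evaluate $g_{u,\omega}$ at a vector of $F^d$ through its first $n+2$ coordinates.

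For $e\in F^{h'}$ and $x\in F^h$, we put $x'=x+G(Y,Z)$. If $x'\in D$, let $u$ be such that $\sigma(x')\in X_u$, and
$$f(e,x,Y,Z)=\kappa_e+f_e(x')+G_0(Y,Z)+K(Y)+\sum_{\omega}g_{u,\omega}\big(P_{e,\omega}[Y]\big),$$
when all terms are defined. The constants $\kappa_e\in F$ are chosen below. The number of variables is $n'=h+h'+d(2|I|-1)$, which is even and bounded. For each $e$, the vectors $x'$ and $P_{e,\omega}[Y]$ are each uniformly distributed. So $f$ is defined outside a proportion $O(1/Q)$ of the points.

\medskip
\emph{Its transform.} Consider a frequency $(e^*,a,b,b')$. We take $x'$ as a variable in place of $x$, which adds $a\cdot G$ to the phase. By \eqref{G}, the sum over $Z$ gives a factor $Q^{d(|I|-1)}$ and imposes $Y_\alpha=a_{i(\alpha)}Y_{\alpha^-}+b'_\alpha$. The solutions are
$$Y_\alpha=a^\alpha Y_0+t_\alpha,\qquad Y_0\in F^d,$$
where the $t_\alpha$ depend only on $a$ and $b'$. On these solutions, up to terms independent of $Y_0$ and $c$, $U[Y]$ is $U(a)Y_0$ and $\sum b_\alpha\cdot Y_\alpha$ is $B\cdot Y_0$, where $B=\sum a^\alpha b_\alpha$. Expanding $\mathrm{1}_{X_u}$, we get
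\begin{equation}\label{total}\widehat f=\sum_e\psi\big(c(\kappa_e-e^*\cdot e)\big)\sum_{u,\omega}\gamma_u(\omega)\,S_e(a,\omega,c)\,H_{e,u},\end{equation}
with
$$H_{e,u}=Q^{-\frac d2}\sum_{Y_0}\psi\Big(c\Big(K(Y)+\sum_{\omega'}g_{u,\omega'}(P_{e,\omega'}[Y])-\sum_\alpha b_\alpha\cdot Y_\alpha\Big)\Big).$$
Undefined terms are omitted from this sum. Clearly $|H_{e,u}|\leq Q^{d/2}$. We insert \eqref{split} in \eqref{total}.

\medskip
\emph{The remainders.} They contribute $\sum_e\psi(c\kappa_e)z_e$, where the $z_e$ do not depend on $\kappa$ and
$$\Big(\sum_e|z_e|^2\Big)^{\frac12}=O(Q^{\frac d2-M})=O(Q^{-4}).$$
We choose the $\kappa_e$ independently and uniformly, so that the $\psi(c\kappa_e)$ are independent with mean zero. There are fewer than $Q^{n'+1}$ choices for the frequency and $c$. By Hoeffding's inequality and the union bound, for some $\kappa$ all these sums are $O(Q^{-4}\sqrt{\log Q})=O(Q^{-3})$.

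\medskip
\emph{The main terms.} They vanish if $P(a)=0$, so we assume $P(a)\neq0$. For each pair $(u,\omega)$, only $e=e(a,\omega)$ occurs. In $H_{e,u}$, the argument of $g_{u,\omega}$ is then $P(a)Y_0$ plus a constant, and the arguments of the other $g_{u,\omega'}$ are constants. If one of these constants is outside the domain of its function, $H_{e,u}=0$ for all $c$. Otherwise, $H_{e,u}$ factors according to the coordinates of $Y_0$. Up to additive characters in $c$:
\begin{itemize}
\item the last two coordinates give $\chi(P(a))$, since for $p$ odd the form $P(a)y^2-y'^2$ is isotropic exactly when $P(a)$ is a square;
\item the previous two give the sign of $\gamma_u(\omega)$;
\item the first $n$ give $\widehat{g_{\Lambda_{u,\omega}}}(B'/P(a),c)$, where $B'$ consists of the first $n$ coordinates of $B$.
\end{itemize}
The two factors $\chi(P(a))$ cancel. So the pair $(u,\omega)$ contributes either $0$ for all $c$, or
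$$|\gamma_u(\omega)|\,A_{\Lambda_{u,\omega}}\big(B'/P(a)\big)\,\psi(c\varphi_{u,\omega})+O(Q^{-3}),$$
with $\varphi_{u,\omega}$ independent of $c$.

We put $\ell'(e^*,a,b,b')=\ell(B'/P(a))$, and $\ell'=0$ when $P(a)=0$. This map depends neither on $(u,\omega)$, nor on the partition, nor on $\Lambda$. Since the $\Lambda_{u,\omega}$ are disjoint, at most one of the amplitudes above is nonzero, and all are zero if $\ell'\notin\Lambda$. Finally,
$$|\gamma_u(\omega)|\,A_{\Lambda_{u,\omega}}\leq\frac{|\gamma_u(\omega)|\,Q}{\sqrt{s(u,\omega)}}\leq\frac{\beta Q}{\sqrt T}.$$
The number of pairs is bounded, so the total error is $O(Q^{-3})$.\end{preuve}

\begin{corollaire}\label{even}In bounded even dimensions, there exist a $(\{4\},1)$-family and, for each total $T$ in lemma \ref{part}, a $(\{T\},\sqrt{1+\eps})$-family.\end{corollaire}

\begin{preuve}Let $4^j\geq4$ be a bound for the weights in lemma \ref{part}. For $0\leq i\leq j$, the partition of $\F{2}^j$ by its first $i$ coordinates has $4^i$ nonzero coefficients, all equal to $\pm2^{-i}$. With weights $1$, it has total $4^i$ and ratio $1$. So proposition \ref{key}, applied to the linear forms on $F^2$, gives a $(\{1,4,\ldots,4^j\},1)$-family. We apply proposition \ref{key} again, to this family and to each partition of lemma \ref{part}.\end{preuve}

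\section{Proof of theorem \ref{main}}

Let $Q=q^s=p^k$, where $s$ is a large odd integer which will depend only on $\eps$. The implied constants below do not depend on $s$.

Let $o$ be the smallest positive integer congruent to $t$ modulo $2$ such that $p^o$ is at least twice every total in lemma \ref{part}. Then $o$ is bounded, $o\equiv k\pmod2$, and we can assume $3o\leq k$. By lemma \ref{part}, there are a total $T$ and an integer $L$ such that
$$\vartheta=\frac{p^o}{4^LT}\in[1+\eps,1+4\eps].$$
We have $L\geq0$ and $L=O(\log p)$.

We take $L+2$ families: that of lemma \ref{odd}, the $(\{T\},\sqrt{1+\eps})$-family of corollary \ref{even}, and $L$ copies of the $(\{4\},1)$-family. For each of them, we choose as many disjoint subsets of $F^2$ of the required size as possible. The number of ways to pick one subset for each family is
$$p^o\Big\lfloor\frac{Q^2}T\Big\rfloor\Big\lfloor\frac{Q^2}4\Big\rfloor^L\geq\vartheta\,Q^{2L+2}\Big(1-\frac{T+4L}{Q^2}\Big)\geq Q^{2L+2}.$$
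So we can index distinct choices $(\Lambda_1(e),\ldots,\Lambda_{L+2}(e))$ by $e\in F^{2L+2}$. Denoting by $g^i$ the functions of the $i$th family, let
$$f(e,x_1,\ldots,x_{L+2},y)=\sum_{i=1}^{L+2}g^i_{\Lambda_i(e)}(x_i)+\nu(y).$$
Only the first family has odd dimension. So $f$ is a partial function on $F^n$ with $n$ odd and $n=O(\log p)$. It is defined outside a proportion $O(Q^{-1}\log p)$ of the points.

Up to an additive character in $c$, the transform of $f$ is
$$-Q^{-L-1}\sum_e\psi(-c\,e^*\cdot e)\prod_i\widehat{g^i_{\Lambda_i(e)}}(a_i,c).$$
We write each factor as a main term plus an error. Let $M_i\geq1$ be the bound $\beta Q/\sqrt{|\Lambda|}$ for the amplitudes of the $i$th family. Then
$$Q^{-L-1}\prod_iM_i=\sqrt{(1+\eps)\vartheta}\leq1+3\eps.$$
For each $i$, at most one of the chosen subsets has a nonzero amplitude at $a_i$. So at most one $e$ gives a nonzero product of main terms. Moreover, the errors of the $i$th family, summed in absolute value over its at most $Q^2$ subsets, are $O(1/Q)$. So the other terms contribute at most
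$$Q^{-L-1}\Big(\prod_i\big(M_i+O(1/Q)\big)-\prod_iM_i\Big)=O\Big(\frac{\log p}Q\Big).$$
Hence $f$ has an amplitude with values in $[-1-3\eps,0]$, with error $O(Q^{-1}\log p)$.

Let $m_0=ns$, which is odd. We extend $\Tr_{F/\F{q}}f$ to $\F{q}^{m_0}$ by independent uniform values at the $J=O(q^{m_0-s}\log p)$ missing points. By Hoeffding's inequality, a given affine function agrees with these values in more than $J/q+\sqrt{J(m_0+1)\log q}$ points with probability at most $q^{-2(m_0+1)}$. There are $q^{m_0+1}$ affine functions, so for some extension this happens for none of them. With lemma \ref{count}, we get
$$\mu_q(m_0)\leq1+3\eps+O\big(q^{1-s}\log q\big)+O\Big(\sqrt{s\,q^{2-s}\log^3q}\Big).$$
The last two terms tend to $0$ as $s\to\infty$, uniformly in $q\geq2$. We fix $s$ such that their sum is at most $\eps$. Then $m_0=O(\log p)$ and, by \eqref{known}, $\mu_q(m)\leq1+4\eps$ for all odd $m\geq m_0$. The even case and the upper bound for $\rho(1,m)$ are in \cite{LED}. Replacing $\eps$ by $\eps/4$ gives theorem \ref{main}.

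\medskip
\begin{remarque}We do not obtain the exact value of $\rho(1,m)$ for odd $m$. In fixed characteristic, theorem \ref{five} leaves open the order of $\mu_q(3)$, and whether $\mu_q(m)\to1$ when $m$ is fixed and $q\to\infty$. We do not know either whether the factor $\log p$ in theorem \ref{main} is necessary.\end{remarque}

\end{document}
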